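\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{theoremmain}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Curv}{\operatorname{Curv}}

\title[Differential values of invariant cusps]{Differential values of invariant cusps through a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corral, G\'omez-Mart\'inez and Senovilla-Sanz found criteria for the invariant cusps of a dicritical foliation to share their semimodule of differential values. We give a short self-contained proof of their three main theorems and of their formula for the conductor. One dimension count in $\mathbb{C}\{y\}^2$ replaces Delorme's decomposition and the construction of Saito bases.
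\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The invariant curves of a plane foliation that cross a given dicritical divisor have one topological type, but their analytic type may vary. The main discrete invariant in the analytic classification of branches is the semimodule of differential values \cite{Zar,HH}, so it is natural to ask when it is constant in such a family. For families of cusps, G\'omez-Mart\'inez \cite{Gom} gave a criterion for the Zariski invariant to be constant. Corral, G\'omez-Mart\'inez and Senovilla-Sanz \cite{CGS} extended it to the whole semimodule. The purpose of this paper is to prove the main theorems of \cite{CGS} by elementary means. We begin with the notions needed to state them.

Let $C$ be a cusp in $(\mathbb{C}^2,0)$, that is, a branch with semigroup $\Gamma=\langle n,m\rangle$, where $2\le n<m$ and $\gcd(n,m)=1$. Let $\gamma$ be a primitive parametrization of $C$. For a function $h$ and a 1-form $\eta$ we put
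$$
\nu_C(h)=\operatorname{ord}_t(h\circ\gamma),\qquad \nu_C(\eta)=1+\operatorname{ord}_t(\gamma^*\eta/dt).
$$
The finite values $\nu_C(\eta)$ form the \emph{semimodule of differential values} $\Lambda_C$. It contains $\Gamma\smallsetminus\{0\}$.

By a \emph{semimodule} we mean a set $S$ of positive integers, possibly empty, with $S+\Gamma\subset S$. Its \emph{basis} consists of the $\lambda\in S$ such that $\lambda-n\notin S$ and $\lambda-m\notin S$. If $S\neq\emptyset$, its \emph{conductor} $c(S)$ is the least $c$ such that $S$ contains all integers $\ge c$. For the semigroup, the conductor is $c(\Gamma)=(n-1)(m-1)$. We write the basis of $\Lambda_C$ as
$$
\lambda_{-1}=n<\lambda_0=m<\lambda_1<\dots<\lambda_s,
$$
and we fix a \emph{minimal standard basis}, that is, 1-forms $\omega_{-1},\dots,\omega_s$ with $\nu_C(\omega_i)=\lambda_i$.

Let $\pi$ be the minimal embedded resolution of $C$ and let $E$ be its last exceptional component. The \emph{divisorial value} $\nu_E$ of a function is the order of its pull-back along $E$. For a 1-form it is the order of its pull-back as a logarithmic form along $E$. An \emph{$E$-cusp} is the image of a smooth germ transversal to $E$ at a point that is not a corner of $\pi^{-1}(0)$. A foliation $\mathcal F$, defined by a 1-form $\omega_{\mathcal F}$ with coprime coefficients, is \emph{totally $E$-dicritical} if its strict transform is transversal to $E$, and has normal crossings with $\pi^{-1}(0)$, at all points of $E$. The set of its invariant $E$-cusps is denoted by $\Curv_E(\mathcal F)$.

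For a 1-form $\eta$, define $J_\eta$ by $\omega_{\mathcal F}\wedge\eta=J_\eta\,dx\wedge dy$. Following \cite{CGS}, we say that $\mathcal F$ has the \emph{$\ell$-transversality property} if the strict transform of the jacobian curve $J_{\omega_\ell}=0$ is disjoint from $E$. It has the \emph{total transversality property} if this holds for all $-1\le\ell\le s$.

The next three statements are Theorems 1, 2 and 3 of \cite{CGS}. In all of them, $\mathcal F$ is a totally $E$-dicritical foliation that leaves $C$ invariant.

\begin{theoremmain}\label{th:1}
Suppose that $\mathcal F$ has the $\ell$-transversality property for some $1\le\ell\le s$. For every $D\in\Curv_E(\mathcal F)$, the basis of $\Lambda_D$ begins with $\lambda_{-1},\dots,\lambda_\ell$, and $(\omega_{-1},\dots,\omega_\ell)$ extends to a minimal standard basis for $D$.
\end{theoremmain}

The second result is a numerical test for transversality. Put $\Lambda_i=\bigcup_{j\le i}(\lambda_j+\Gamma)$. For $0\le i\le s$ and $e\in\{n,m\}$, let $u^e_{i+1}$ be the least element of $\Lambda_{i-1}$ of the form $\lambda_i+er$ with $r\ge1$. The \emph{axes} and the \emph{critical values} are defined by $t_0=m$ and
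\begin{align*}
u_{i+1}&=\min\{u^n_{i+1},u^m_{i+1}\}, & t_{i+1}&=t_i+u_{i+1}-\lambda_i,\\
\tilde u_{i+1}&=\max\{u^n_{i+1},u^m_{i+1}\}, & \tilde t_{i+1}&=t_i+\tilde u_{i+1}-\lambda_i.
\end{align*}

\begin{theoremmain}\label{th:2}
If $\nu_E(\omega_{\mathcal F})<t_{s+1}+\tilde t_{s+1}-t_s$, then $\mathcal F$ has the total transversality property.
\end{theoremmain}

The third result is the criterion for the semimodule to be constant.

\begin{theoremmain}\label{th:3}
Suppose that $\mathcal F$ has the total transversality property, or just the $s$-transversality property, and that
$$
\nu_E(\omega_{\mathcal F})\le c(\Gamma)-c(\Lambda_C)+2(n+m)-1.
$$
Then $\Lambda_D=\Lambda_C$ for every $D\in\Curv_E(\mathcal F)$.
\end{theoremmain}

The proofs in \cite{CGS} go by induction along the standard basis. They rely on Delorme's decomposition \cite{Del}, on the divisorial values of a standard basis found in \cite{CCS1}, and on the Saito basis and the combinatorics of increasing semimodules in \cite{CCS2}. None of these is used here. Our argument has two ingredients.

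The first is that a differential value smaller than $nm+n+m-\nu_E(\omega_{\mathcal F})$ is the same on all the invariant cusps (Corollary~\ref{cor:small}). This follows from the jacobian formula of \cite[Theorem 3.8]{Gom} and \cite[Section 4]{CGS}, which we reprove in a few lines, and from the behaviour of functions of weight less than $nm$, which is also exploited in \cite{CGS}.

The second is the new step, and it involves no foliation. If a 1-form realizes a basis element $\lambda>n$ of $\Lambda_C$ and has value at least $\lambda$ on another $E$-cusp $D$, then $\nu_C$ and $\nu_D$ agree below $\lambda$ on \emph{all} 1-forms (Proposition~\ref{prop:compare}). Apart from Theorem~\ref{th:1}, the closest earlier statement we know is the theorem on analytic semiroots \cite[Theorem 8.8]{CCS1}, where $D$ is invariant by the 1-form. To prove the proposition, we filter the 1-forms by $\min\{\nu_C,\nu_D\}$, reduce modulo $x$ and count elements of Ap\'ery sets.

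The tools in this count have precedents. Reduction modulo a coordinate is a classical way to count generators in dimension two, as in the theory of contracted ideals \cite[Chapter 14]{HS}. The Ap\'ery set of $\Lambda_C$ was studied in \cite{AH}. A cycle of length $n+m$, like the one in Lemma~\ref{lem:apery}, appears in an argument of Colmez reported in \cite[Section 4]{Bea}.

Sections~\ref{sec:div} and~\ref{sec:two} contain the two ingredients, and Section~\ref{sec:main} deduces the theorems. Appendix~\ref{app} rewrites the bound of Theorem~\ref{th:2} and recovers the conductor formula of \cite{CGS}. It is not needed for Theorems~\ref{th:1} and~\ref{th:3}.

\section{Divisorial values and totally dicritical foliations}\label{sec:div}

Choose coordinates $(x,y)$ with $\nu_C(x)=n$ and $\nu_C(y)=m$. We recall the classical description of $\pi$. Each center of blow-up is the origin of a chart in which $x$ and $y$ are monomials. The orders along $C$ of the two coordinates of these charts follow Euclid's algorithm from $(n,m)$ to $(1,1)$. The last blow-up then gives a chart
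$$
x=z^nw^p,\qquad y=z^mw^q,\qquad nq-mp=1,
$$
where $E=\{z=0\}$ and the two corners of $E$ are $w=0$ and $w=\infty$.

An $E$-cusp $D$ is the image of a graph $w=w(z)$ with $w(0)\ne0$, and $z$ is a primitive parameter on it. Hence $\nu_D(x)=n$, $\nu_D(y)=m$ and $\nu_D(h)\ge\nu_E(h)$ for every function $h$. Equality holds if the strict transform of $h=0$ avoids the point $(0,w(0))$.

\begin{Lemma}\label{lem:nm}
If $\nu_E(h)<nm$, then the strict transform of $h=0$ is disjoint from $E$, corners included.
\end{Lemma}
\begin{proof}
Suppose that the strict transform of a branch $H$ of $h=0$ meets $E$. Let $f=y^n-bx^m$ with $b\in\mathbb{C}^*$. The curve $D=\{f=0\}$ is the $E$-cusp $w=b$, so $\nu_D(h)=\nu_E(h)$ for generic $b$. Since $f\circ\pi$ vanishes to order $nm$ along $E$, we have $\nu_H(f)\ge nm$. In terms of the intersection multiplicity $i_0$, we get
$$
\nu_E(h)=\nu_D(h)\ge i_0(D,H)=\nu_H(f)\ge nm,
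$$
against the hypothesis.
\end{proof}

In the rest of this section $\mathcal F$ is a totally $E$-dicritical foliation.

\begin{Lemma}\label{lem:jac}
For every $D\in\Curv_E(\mathcal F)$ and every 1-form $\eta$, we have
$$
\nu_D(\eta)=\nu_D(J_\eta)+n+m-\nu_E(\omega_{\mathcal F}).
$$
In particular, if the strict transform of $J_\eta=0$ is disjoint from $E$, then $\nu_D(\eta)$ does not depend on $D\in\Curv_E(\mathcal F)$.
\end{Lemma}
\begin{proof}
Write $\omega_{\mathcal F}=A\,dx+B\,dy$ and $r=\nu_E(\omega_{\mathcal F})$. In the chart above,
$$
\pi^*\omega_{\mathcal F}=(nxA+myB)\frac{dz}{z}+(pxA+qyB)\frac{dw}{w}
=z^r\Bigl(\alpha\frac{dz}{z}+\beta\frac{dw}{w}\Bigr),
$$
where $z$ does not divide both $\alpha$ and $\beta$. Since $E$ is not invariant, $z$ divides $\alpha$. Thus $z^{-r}\pi^*\omega_{\mathcal F}$ defines the strict transform of $\mathcal F$ where $w\ne0$, and transversality to $E$ gives $\beta(0,w)\ne0$ for all $w\neq0$. As $yB=z^r(n\beta-p\alpha)$, we obtain $\nu_D(B)=r-m$.

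If $\eta=P\,dx+Q\,dy$, then $Q\omega_{\mathcal F}-B\eta=J_\eta\,dx$. The pull-back of $\omega_{\mathcal F}$ to $D$ is zero, so $\nu_D(B)+\nu_D(\eta)=\nu_D(J_\eta)+n$. This proves the formula. Under the last hypothesis, $\nu_D(J_\eta)=\nu_E(J_\eta)$ for all $D$.
\end{proof}

We attach to $\mathcal F$ the integer
$$
\kappa(\mathcal F)=nm+n+m-\nu_E(\omega_{\mathcal F}).
$$

\begin{Corollary}\label{cor:small}
Suppose that $\nu_D(\eta)<\kappa(\mathcal F)$ for one $D\in\Curv_E(\mathcal F)$. Then the strict transform of $J_\eta=0$ is disjoint from $E$, and $\eta$ has the same value on all the curves of $\Curv_E(\mathcal F)$.
\end{Corollary}
\begin{proof}
Lemma~\ref{lem:jac} gives $\nu_E(J_\eta)\le\nu_D(J_\eta)<nm$. Apply Lemma~\ref{lem:nm} and the last assertion of Lemma~\ref{lem:jac}.
\end{proof}

\section{Differential values along two cusps}\label{sec:two}

From now on, intervals are intervals of integers. Let $S$ be a semimodule with indicator function $\chi_S$. Its \emph{Ap\'ery set} is $S\smallsetminus(S+n)$. For $k\in\mathbb{Z}$, let $a_S(k)$ be the number of elements of the Ap\'ery set in $[k-m,k)$, that is,
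\begin{equation}\label{eq:a}
a_S(k)=\sum_{j=k-m}^{k-1}\bigl(\chi_S(j)-\chi_S(j-n)\bigr).
\end{equation}

\begin{Lemma}\label{lem:apery}
For a non-empty semimodule $S$, we have
\begin{itemize}
\item[(i)] $\sum_k a_S(k)=nm$;
\item[(ii)] $a_S(k)\ge1$ if and only if $\min S<k<c(S)+n+m$.
\end{itemize}
\end{Lemma}
\begin{proof}
The Ap\'ery set has one element in each class modulo $n$. Such an element $j$ satisfies $\min S\le j<c(S)+n$, and it is counted for the $m$ integers $k\in(j,j+m]$. This proves (i) and the direct implication in (ii).

Suppose now that $k>\min S$ and $a_S(k)=0$. The interval $W=[k-n-m,k)$ meets $S$. Consider the map $W\to W$ given by
$$
j\mapsto j+m\quad\text{if } j<k-m,\qquad j\mapsto j-n\quad\text{if } j\ge k-m.
$$
It preserves $S\cap W$, because $S+m\subset S$ and $a_S(k)=0$. It is the addition of $m$ modulo $n+m$, so it is a single cycle. Hence $W\subset S$, and therefore $c(S)\le k-n-m$.
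\end{proof}

Let $C$ and $D$ be two $E$-cusps, possibly equal, and let $\Omega$ be the module of germs of holomorphic 1-forms in $(\mathbb{C}^2,0)$. For $k\in\mathbb{Z}$, put
$$
M_k=\{\eta\in\Omega:\nu_C(\eta)\ge k,\ \nu_D(\eta)\ge k\},\qquad N_k=xM_{k-n}+yM_{k-m}.
$$
Consider also the sets
\begin{align*}
S(C,D)&=\{\nu_C(\eta):\eta\in\Omega,\ \nu_C(\eta)\le\nu_D(\eta)\}\smallsetminus\{\infty\},\\
T(C,D)&=\{\nu_D(\eta):\eta\in\Omega,\ \nu_D(\eta)<\nu_C(\eta)\}.
\end{align*}
Multiplication by $x$ adds $n$ to both values of a form, and multiplication by $y$ adds $m$. Hence $N_k\subset M_k$, and both sets are semimodules. They are contained in $[n,\infty)$, and the form $dx$ shows that $n\in S(C,D)$.

\begin{Lemma}\label{lem:count}
With $S=S(C,D)$ and $T=T(C,D)$, for every $k$ we have
$$
a_S(k)+a_T(k)+\dim_{\mathbb{C}}M_k/N_k=2.
$$
\end{Lemma}
\begin{proof}
Let $M_j'=\{\eta\in M_j:\nu_C(\eta)>j\}$. Each inclusion in $M_j\supset M_j'\supset M_{j+1}$ is defined by the vanishing of one coefficient of a pull-back. The first is strict exactly when $j\in S$, and the second exactly when $j\in T$. Thus $\dim M_j/M_{j+1}=\chi_S(j)+\chi_T(j)$.

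Let $L_j$ be the image of $M_j$ in $\Omega/x\Omega\cong\mathbb{C}\{y\}^2$. Since $M_j\cap x\Omega=xM_{j-n}$, we have $L_j\cong M_j/xM_{j-n}$ and exact sequences
$$
0\longrightarrow M_{j-n}/M_{j-n+1}\overset{x}{\longrightarrow}M_j/M_{j+1}\longrightarrow L_j/L_{j+1}\longrightarrow0.
$$
Adding the dimensions for $j\in[k-m,k)$ and using \eqref{eq:a}, we get
$$
\dim L_{k-m}/L_k=a_S(k)+a_T(k).
$$
Moreover, $yL_{k-m}\subset L_k$ and $L_k/yL_{k-m}\cong M_k/N_k$. So the sum in the statement equals $\dim L_{k-m}/yL_{k-m}$. The $\mathbb{C}\{y\}$-module $L_{k-m}$ has finite codimension in $\mathbb{C}\{y\}^2$. It is therefore free of rank two, and this dimension is $2$.
\end{proof}

\begin{Proposition}\label{prop:compare}
Let $C$ and $D$ be $E$-cusps and let $\lambda>n$ belong to the basis of $\Lambda_C$. Suppose that some 1-form $\omega$ satisfies $\nu_C(\omega)=\lambda\le\nu_D(\omega)$. Then
$$
\min\{\nu_C(\eta),\lambda\}=\min\{\nu_D(\eta),\lambda\}\qquad\text{for all }\eta\in\Omega.
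$$
\end{Proposition}
\begin{proof}
Neither $\lambda-n$ nor $\lambda-m$ lies in $\Lambda_C$. So every element of $N_\lambda$ has value greater than $\lambda$ on $C$, and $\omega\in M_\lambda\smallsetminus N_\lambda$. Note that $M_k$ and $N_k$ do not change when $C$ and $D$ are interchanged. Let $(S,T)$ be the pair of semimodules attached either to $(C,D)$ or to $(D,C)$. We claim that
\begin{equation}\label{eq:claim}
\lambda-n\notin S\quad\Longrightarrow\quad T\subset[\lambda,\infty).
\end{equation}
Indeed, if $\lambda-n\notin S$, then $a_S\ge1$ on $(n,\lambda]$ by Lemma~\ref{lem:apery}(ii). Lemma~\ref{lem:count} gives $a_T\le1$ on this interval, and also $a_T(\lambda)=0$, because $M_\lambda\ne N_\lambda$. Suppose that $T$ has an element smaller than $\lambda$. Then Lemma~\ref{lem:apery}(ii) shows that $\lambda\ge c(T)+n+m$ and that $a_T$ vanishes outside $(n,\lambda)$. Hence
$$
nm=\sum_ka_T(k)<\lambda-n.
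$$
This forces $\lambda-n\in\Gamma\smallsetminus\{0\}\subset\Lambda_C$, a contradiction. The claim is proved.

Since $S(C,D)\subset\Lambda_C$, we can apply \eqref{eq:claim} to $(C,D)$. It says that no form satisfies $\nu_D(\eta)<\min\{\nu_C(\eta),\lambda\}$. In particular, $\lambda-n\notin S(D,C)$: a form with $\nu_D(\eta)=\lambda-n\le\nu_C(\eta)$ would have to satisfy $\nu_C(\eta)=\lambda-n$, which is impossible. So \eqref{eq:claim} also applies to $(D,C)$, and no form satisfies $\nu_C(\eta)<\min\{\nu_D(\eta),\lambda\}$. These two conclusions give the statement.
\end{proof}

\section{Transversality and families with constant semimodule}\label{sec:main}

We return to a totally $E$-dicritical foliation $\mathcal F$ with $C\in\Curv_E(\mathcal F)$.

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $D\in\Curv_E(\mathcal F)$. The $\ell$-transversality property and Lemma~\ref{lem:jac} give $\nu_D(\omega_\ell)=\nu_C(\omega_\ell)=\lambda_\ell$. By Proposition~\ref{prop:compare}, we have $\nu_D(\omega_j)=\lambda_j$ for all $j\le\ell$, and
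$$
\Lambda_D\cap[0,\lambda_\ell]=\Lambda_C\cap[0,\lambda_\ell].
$$
Whether an integer $\lambda$ belongs to the basis of a semimodule depends only on the elements $\le\lambda$ of that semimodule. So the basis of $\Lambda_D$ begins with $\lambda_{-1},\dots,\lambda_\ell$, and the forms $\omega_{-1},\dots,\omega_\ell$ realize these values on $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
By definition, $\tilde t_{s+1}-t_s=\tilde u_{s+1}-\lambda_s$. Proposition~\ref{prop:axes} below then gives
$$
t_{s+1}+\tilde t_{s+1}-t_s=nm+n+m-\lambda_s.
$$
So the hypothesis reads $\lambda_s<\kappa(\mathcal F)$. Hence $\nu_C(\omega_\ell)<\kappa(\mathcal F)$ for all $\ell\le s$, and Corollary~\ref{cor:small} gives the $\ell$-transversality property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
Let $D\in\Curv_E(\mathcal F)$. We have $\Lambda_C\subset\Lambda_D$. This follows from Theorem~\ref{th:1} if $s\ge1$, and from $\Lambda_C=\Gamma\smallsetminus\{0\}$ if $s=0$.

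Since $c(\Gamma)=nm-n-m+1$, the numerical hypothesis reads $c(\Lambda_C)\le\kappa(\mathcal F)$. Let $\lambda\in\Lambda_D$. If $\lambda<\kappa(\mathcal F)$, then $\lambda\in\Lambda_C$ by Corollary~\ref{cor:small}. Otherwise $\lambda\ge c(\Lambda_C)$, and again $\lambda\in\Lambda_C$.
\end{proof}

\begin{Remark}
The two hypotheses of Theorem~\ref{th:3} act separately. Transversality alone gives $\Lambda_C\subset\Lambda_D$, and the bound alone gives $\Lambda_D\subset\Lambda_C$.
\end{Remark}

\appendix

\section{Axes and conductor of the semimodule of a cusp}\label{app}

The two identities below are due to \cite[Appendix A]{CGS}. There they are derived from Delorme's inequalities $u_i<\lambda_i$ \cite{Del}, results of \cite{CCS2} and the conductor formula of \cite{AM}. We read both from the function $a_{\Lambda_C}$, and Delorme's inequalities are reproved on the way. The view of the axes as corners of a staircase can be found in \cite[Section 2]{AAM}.

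\begin{Proposition}\label{prop:axes}
For every cusp $C$, we have
$$
c(\Lambda_C)=\tilde u_{s+1}-n-m+1,\qquad t_{s+1}+\tilde u_{s+1}=nm+n+m.
$$
\end{Proposition}
\begin{proof}
For any semimodule $S$, formula \eqref{eq:a} gives
$$
a_S(k+1)-a_S(k)=\chi_S(k)-\chi_S(k-n)-\chi_S(k-m)+\chi_S(k-n-m).
$$
Call $k$ a \emph{corner} of $S$ if $k-n,\,k-m\in S$ and $k-n-m\notin S$. The difference above is $1$ at the elements of the basis, $-1$ at the corners and $0$ elsewhere.

Fix $0\le i\le s$. We first check that $u^n_{i+1}$ and $u^m_{i+1}$ are distinct corners of $\Lambda_i$. Write $\{e,e'\}=\{n,m\}$ and $u=u^e_{i+1}=\lambda_i+er$. Since $\lambda_i+e(e'-1)\ge n+c(\Gamma)$, this number lies in $n+\Gamma\subset\Lambda_{i-1}$, so $r<e'$. It follows that $e'$ does not divide $er$, so $u^n_{i+1}\ne u^m_{i+1}$. It also follows that $e(r-1)-e'\notin\Gamma$, that is, $u-e-e'\notin\lambda_i+\Gamma$. By the minimality of $r$, we have $u-e\in\Lambda_i\smallsetminus\Lambda_{i-1}$. Hence $u-e-e'\notin\Lambda_{i-1}$, and so $u-e-e'\notin\Lambda_i$. Finally, $u>\lambda_i$ lies in $\Lambda_{i-1}$ but not in its basis, so $u-e'\in\Lambda_{i-1}$. Thus $u$ is a corner of $\Lambda_i$.

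Put $a=a_{\Lambda_C}$, $a_i=a_{\Lambda_i}$ and $\lambda_{s+1}=\infty$. Then $a_i(k)=a(k)$ for $k\le\lambda_{i+1}$. Lemma~\ref{lem:count} with $D=C$ gives $a\le2$. Lemma~\ref{lem:apery}(ii) gives $a(\lambda_i)\ge1$, because $n<\lambda_i<c(\Lambda_C)+n$. As $a$ increases at $\lambda_i$, we get
$$
a(\lambda_i)=1,\qquad a_i(\lambda_i+1)=a(\lambda_i+1)=2.
$$
From $\lambda_i+1$ on, the function $a_i$ never increases, and it decreases at the two corners found above. So it equals $2$ on $(\lambda_i,u_{i+1}]$, $1$ on $(u_{i+1},\tilde u_{i+1}]$ and $0$ afterwards.

For $i=s$, this says that $\tilde u_{s+1}$ is the last integer at which $a$ is positive. The first identity now follows from Lemma~\ref{lem:apery}(ii).

For $i<s$, we have $a_i(\lambda_{i+1})=a(\lambda_{i+1})=1$, so $u_{i+1}<\lambda_{i+1}\le\tilde u_{i+1}$. Also $a=1$ on $(n,m]$, since $n$ is the only element of the Ap\'ery set below $m$. Therefore $a=2$ on the disjoint intervals $(\lambda_i,u_{i+1}]$ for $0\le i\le s$, $a=1$ on the rest of $(n,\tilde u_{s+1}]$, and $a=0$ elsewhere. Lemma~\ref{lem:apery}(i) gives
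$$
nm=(\tilde u_{s+1}-n)+\sum_{i=0}^s(u_{i+1}-\lambda_i)=\tilde u_{s+1}-n+t_{s+1}-m,
$$
which is the second identity.
\end{proof}

\begin{Example}
Take $\Gamma=\langle4,9\rangle$ and the basis $(4,9,14,19)$, a case studied in \cite{CGS}. Here the Ap\'ery set coincides with the basis. The function $a$ equals $2$ on $(9,13]$, $(14,18]$ and $(19,23]$, and $1$ on the rest of $(4,28]$. Thus $(u_1,u_2,u_3,\tilde u_3)=(13,18,23,28)$, $c(\Lambda_C)=16$ and $t_3=21$. The bound in Theorem~\ref{th:2} is $49-19=30$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{AH} M. O. R. de Abreu and M. E. Hernandes, \emph{On the value set of $1$-forms for plane branches}, arXiv:2105.12575.

\bibitem{AAM} M. Alberich-Carrami\~nana, P. Almir\'on and J. J. Moyano-Fern\'andez, \emph{Curve singularities with one Puiseux pair and value sets of modules over their local rings}, arXiv:2105.07943.

\bibitem{AM} P. Almir\'on and J. J. Moyano-Fern\'andez, \emph{A formula for the conductor of a semimodule of a numerical semigroup with two generators}, Semigroup Forum \textbf{103} (2021); arXiv:2007.10003.

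\bibitem{Bea} A. Beauville, \emph{Counting rational curves on K3 surfaces}, Duke Math. J. \textbf{97} (1999), 99--108; arXiv:alg-geom/9701019.

\bibitem{CCS1} F. Cano, N. Corral and D. Senovilla-Sanz, \emph{Analytic semiroots for plane branches and singular foliations}, Bull. Braz. Math. Soc. (N.S.) \textbf{54} (2023).

\bibitem{CCS2} F. Cano, N. Corral and D. Senovilla-Sanz, \emph{Saito bases and standard bases for plane curves}, Publ. Mat. \textbf{70} (2026), 203--246.

\bibitem{CGS} N. Corral, O. G\'omez-Mart\'inez and D. Senovilla-Sanz, \emph{Cuspidal dicritical foliations and analytical invariants of cusps}, arXiv preprint, May 2026.

\bibitem{Del} C. Delorme, \emph{Sur les modules des singularit\'es des courbes planes}, Bull. Soc. Math. France \textbf{106} (1978), 417--446.

\bibitem{Gom} O. G\'omez-Mart\'inez, \emph{Zariski invariant for non-isolated separatrices through jacobian curves of pseudo-cuspidal dicritical foliations}, J. Singul. \textbf{23} (2021), 236--270.

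\bibitem{HH} A. Hefez and M. E. Hernandes, \emph{The analytic classification of plane branches}, Bull. Lond. Math. Soc. \textbf{43} (2011), 289--298.

\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. \textbf{336}, Cambridge University Press, 2006.

\bibitem{Zar} O. Zariski, \emph{The moduli problem for plane branches}, University Lecture Series \textbf{39}, American Mathematical Society, 2006.

\end{thebibliography}
\end{document}
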